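\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\HH{\mathbb H}
\def\Qb{\overline{\Q}}
\def\OO{\mathcal O}
\def\TT{\mathcal T}
\def\LL{\mathcal L}
\def\mm{\mathfrak m}
\def\supp{\operatorname{supp}}
\def\dv{\operatorname{div}}
\def\GL{\operatorname{GL}}
\def\Gr{\operatorname{Gr}}

\begin{document}
\renewcommand{\refname}{Bibliography}

\title{On Belyi's theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complex projective variety $X$ is defined over $\Qb$ if and only if
it has a Lefschetz function with at most three critical values which comes from a pencil in $|L|$
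with $K_X+2L$ ample. No condition on $L$ is needed when $K_X$ is nef.
\end{abstract}


\maketitle

By Belyi's theorem \cite{refB}, a curve is defined over $\Qb$ if and only if it has a rational
function with at most three critical values. Gonz\'alez-Diez \cite{refG} found the form
that this criterion takes for surfaces: one should use {\it Lefschetz functions}, i.e. Lefschetz
pencils followed by maps $\PP^1\to\PP^1$. He proved the criterion for minimal non-ruled surfaces
(see also \cite{refD}). In higher dimension it was proven by Javanpeykar \cite{refJ} for complete
intersections of general type, and by Ovcharenko \cite{refO} for complete intersections of general type in
generalized Grassmannians and weighted projective spaces.
The obstacle to going further is the rigidity of the pencil (see \cite[\S1]{refJ}).
In \cite{refJ} it is derived from the infinitesimal Torelli theorem for the members of the pencil,
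which is not available in general.

Here we treat arbitrary smooth projective varieties (Theorems~\ref{th.main} and~\ref{th.belyi}).
The criterion holds on every $X$ for pencils in $|L|$ such that $K_X+2L$ is ample.
It holds for all Lefschetz pencils if $K_X$ is nef, or if $X$ is a complete intersection
of any Kodaira dimension. Up to birational equivalence, it holds for all Lefschetz pencils
on all non-uniruled varieties. The examples in \S\ref{sect.ex} show that
the hypotheses cannot be omitted. In particular, the criterion is false for non-minimal varieties
of general type in each dimension $n\ge3$.
In \S\ref{sect.fin} we prove that, in each dimension, the critical values determine a Lefschetz pencil
with $K_X+2L$ ample up to finitely many possibilities.

We use neither Torelli theorems nor boundedness of families.
Following Buium \cite{refBu}, we detect fields of definition by lifting derivations of $\C$.
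The obstruction to lifting is killed by means of a Koszul resolution and a vanishing theorem.
For surfaces this step is essentially Arakelov's proof of rigidity \cite{refA}.
Koszul resolutions were combined with vanishing theorems for a related purpose by Green \cite{refGr}.


\section{The setting}\label{setting}

Varieties are irreducible and complex, and $k$ is an algebraically closed subfield of $\C$.
A variety $X$, or a pair $(X,f)$ with $f$ a rational function on $X$, is
{\it defined over $k$} if it is isomorphic to the complexification of a variety, or of a pair, over $k$.

Let $X$ be a smooth projective variety of dimension $n\ge2$, let $L$ be a divisor on $X$, and let
$s_0,s_1\in H^0(X,L)$ be linearly independent. Put $f=s_1/s_0$ and $B=\{s_0=s_1=0\}$.
We call $f$ a {\it pencil in $|L|$}, and we always assume the following.
\begin{itemize}
\item[(A1)] The differentials $ds_0$, $ds_1$ are independent at each point of $B$
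            (the case $B=\varnothing$ is allowed).
\item[(A2)] The morphism $f:X\setminus B\to\PP^1$ has finitely many critical points.
\end{itemize}
A pencil is a {\it Lefschetz pencil} if $L$ is very ample and the critical points are
nondegenerate and have distinct values. A {\it Lefschetz function} is a composition $\beta\circ f$
of a Lefschetz pencil $f$ with a non-constant map $\beta:\PP^1\to\PP^1$. Its critical values are
those of $\beta$ together with the images under $\beta$ of those of $f$.

We say that a critical point $y$ is {\it defined over $k$} if there are formal coordinates
$x_1,\dots,x_n$ centered at $y$ in which $f$ (or $1/f$, if $f(y)=\infty$) belongs to $k[[x_1,\dots,x_n]]$.
For a nondegenerate critical point, and more generally for a simple (ADE) one, this just means
that $f(y)\in\PP^1(k)$, because the normal forms have integer coefficients.
If $(X,f)$ is defined over $k$, then clearly so are all the critical points. We are concerned with the converse.

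Let $\pi:Y\to X$ be the blowup of $B$, and let $E$ be the exceptional divisor.
Then $Y$ is smooth and $f$ becomes a morphism $Y\to\PP^1$. We have $E=B\times\PP^1$, and $f|_E$ is the
projection, so there are no critical points on $E$.
Fix a nonzero rational $n$-form $\omega$ on $Y$ and set
\begin{equation}\label{eqA}
   K_Y=\dv\omega,\qquad F=f^*(\infty),\qquad A=K_Y+E+2F.
\end{equation}
Since $K_Y\sim\pi^*K_X+E$ and $\pi^*L\sim E+F$, we have
\begin{equation}\label{eqAX}
   A\sim\pi^*(K_X+2L).
\end{equation}


\section{Belyi functions and a vanishing theorem}

A map $\beta:\PP^1\to\PP^1$ is a {\it Belyi function} if it is non-constant and its critical values
lie in $\{0,1,\infty\}$. We shall use two known theorems.

\begin{theorem}\label{th.B} {\rm(Belyi \cite{refB}; see also \cite{refK}.)}
Every finite subset of $\PP^1(\Qb)$ is mapped into $\{0,1,\infty\}$ by some Belyi function.
Every Belyi function is of the form $\beta_0\circ\gamma$ with $\beta_0\in\Qb(t)$ and
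$\gamma\in\operatorname{PGL}_2(\C)$. Up to such $\gamma$, there are finitely many Belyi functions of each degree.
\end{theorem}

\begin{theorem}\label{th.AN} {\rm(Logarithmic Akizuki--Nakano vanishing \cite[Theorem 2.1.1]{refAMPW}.)}
Let $D$ be a reduced simple normal crossing (SNC) divisor on a smooth projective variety $W$ of dimension $n$.
Let $P$ be an ample $\Q$-divisor whose fractional part is supported on $D$. Then
$$
    H^q\big(W,\Omega^p_W(\log D)(-\lceil P\rceil)\big)=0\qquad\text{for }\;p+q<n.
$$
\end{theorem}

This is the Serre dual of the case $G=D$ of the cited theorem. It can also be derived from \cite[\S6]{refEV}.

\begin{remark}\label{rem.big}
The Akizuki--Nakano theorem is false for nef and big divisors (see \cite[\S2.3]{refAMPW}).
For this reason, when $A$ is big, we shall only prove that a certain cohomology class vanishes on an open
subset of $Y$. The next lemma shows that this subset is large enough.
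\end{remark}

Suppose that $A$ is big. Let $U$ be the union of the sets $Y\setminus\supp N$ over all decompositions
$A\sim_\Q H+N$ with $H$ an ample and $N$ an effective $\Q$-divisor.
Thus $U$ is the complement of the augmented base locus of $A$.
The following facts are known (for (ii), cf.~\cite{refFKL}); we include the short proofs.

\begin{lemma}\label{lem.U}
{\rm(i)} There are an ample $\Q$-divisor $H$ and an integer $l\ge1$ such that $l(A-H)$ is integral and
$|l(A-H)|$ has no base points in $U$.

{\rm(ii)} $H^0(U,mA)=H^0(Y,mA)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
(i). Finitely many decompositions $A\sim_\Q H_i+N_i$ suffice to define $U$. Take $H$ such that all the $H_i-H$ are ample,
and take $l$ sufficiently divisible.

\smallskip
(ii). Let $0\ne v\in H^0(U,mA)$. Write $\dv v+mA=V_+-V_-$, where $V_\pm$ are effective and have no common components.
Then $V_-$ does not meet $U$. Suppose that $V_-\ne0$, and take a decomposition $A\sim_\Q H+N$ as above.
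We have $\supp V_-\subset\supp N$, so the largest $\lambda$ such that $N-\lambda V_-\ge0$ is a positive rational number. Then
$$
    (1+\lambda m)A\sim_\Q H+(N-\lambda V_-+\lambda V_+).
$$
The divisor in parentheses is effective and does not contain some component of $V_-$.
This component meets $U$, a contradiction.
\end{proof}


\section{The main lemma: lifting of derivations}

Let $\partial:\C\to\C$ be a derivation which vanishes on $k$. A {\it lift} of $\partial$ over a nonempty Zariski open set
$V\subset Y$ is a derivation $\xi$ of the field $\C(Y)$ such that $\xi|_\C=\partial$, $\;\xi f=0$, and,
for each $y\in V$, both the ring $\OO_{Y,y}$ and the ideal of $E$ in it are preserved by $\xi$.
For a polynomial $\Phi$ with complex coefficients, $\Phi^\partial$ denotes the result of applying $\partial$ to the coefficients.

\begin{lemma}\label{lem.main}
Suppose that all critical points of $f$ are defined over $k$.
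\begin{itemize}
\item[\rm(i)] Each point of $Y$ has a neighborhood over which $\partial$ has a lift.
\item[\rm(ii)] If $A$ is big, then $\partial$ has a lift over $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Let $y\in Y$. Let $t=f$ if $f(y)\ne\infty$, and $t=1/f$ otherwise.
If $x_1,\dots,x_n\in\OO_{Y,y}$ have independent differentials at $y$, then they define a map to $\C^n$
which is \'etale near $y$. Hence $\partial$ has a unique extension $\partial_x$ to $\C(Y)$ which kills all the $x_i$,
and $\partial_x$ preserves the local rings of all points near $y$.

Suppose that $y$ is not critical. Since $f|_E$ is a submersion, we may assume that $x_n=t$ and, if $y\in E$, that
$x_1$ is a local equation of $E$. Then $\partial_x$ is a lift.

Suppose that $y$ is critical; then $y\notin E$. By (A2), the Jacobian ideal of $t$ contains $\mm^a$ for some $a\ge2$,
where $\mm\subset\OO_{Y,y}$ is the maximal ideal. Truncating the formal coordinates in which $t$ has coefficients in $k$,
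we obtain generators $x_1,\dots,x_n$ of $\mm$ and a polynomial $g$ over $k$ such that $t-g(x)\in\mm^a$.
The derivation $\partial_x$ kills $g(x)$ and preserves $\mm^a$. Thus $\partial_xt\in\mm^a$, and so
$\partial_xt=\sum b_i\,\partial t/\partial x_i$ with $b_i\in\OO_{Y,y}$.
Then $\partial_x-\sum b_i\,\partial/\partial x_i$ is a lift.

\smallskip
(ii). Two local lifts differ by a section of the sheaf
$$
    \TT=\ker\big(df:T_Y(-\log E)\to f^*T_{\PP^1}=\OO_Y(2F)\big).
$$
By (i), the local lifts form a $\TT$-torsor. Therefore it is enough to prove that
\begin{equation}\label{eqRes}
     \text{the restriction map $H^1(Y,\TT)\to H^1(U,\TT)$ is zero.}
\end{equation}

Regard $df$ as a section of the bundle $\Omega^1_Y(\log E)(2F)$ of rank $n$. It has no zeros on $E$, so its zeros are
the critical points, and they are finite in number. Hence the Koszul complex
$$
   0\to\OO_Y\xrightarrow{\wedge df}\Omega^1_Y(\log E)(2F)\xrightarrow{\wedge df}\cdots
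   \xrightarrow{\wedge df}\Omega^n_Y(\log E)(2nF)
$$
is exact at all terms except the last one. Twist it by $-K_Y-E-2(n-1)F$.
Since $\Omega^{n-1}_Y(\log E)(-K_Y-E)=T_Y(-\log E)$, the last arrow becomes, up to sign, the map which defines $\TT$.
We obtain a resolution
$$
   0\to\mathcal C^{-(n-2)}\to\dots\to\mathcal C^{0}\to\TT\to0,\qquad
   \mathcal C^{-j}=\Omega^{n-2-j}_Y(\log E)(-A-2jF).
$$
So $H^1(V,\TT)$ is the hypercohomology group $\HH^1(V,\mathcal C^\bullet)$ for every open $V\subset Y$.

Let $H$ and $l$ be as in Lemma~\ref{lem.U}(i). By Hironaka's theorem, there is a composition $\mu:W\to Y$ of blowups with
smooth centers lying over $Y\setminus U$ which has two properties. First,
$\mu^*|l(A-H)|=|M|+N_1$, where $|M|$ is free and $N_1$ is the fixed part.
Second, the union $D$ of $\mu^{-1}(E)$, $\supp N_1$, and the exceptional locus of $\mu$ is an SNC divisor.
Choose an effective $\mu$-exceptional $\Q$-divisor $N_0$ such that $\mu^*H-N_0$ is ample. Then
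$$
    P:=\mu^*A-N_0-\tfrac1lN_1\;\sim_\Q\;(\mu^*H-N_0)+\tfrac1lM
$$
is ample, its fractional part is supported on $D$, and $\lceil P\rceil\le\mu^*A$.
Over $U$, the map $\mu$ is an isomorphism which identifies $D$ with $E$, and $P$ with $A$.

Consider the complex on $W$ with the differential $\wedge\,\mu^*df$ and the terms
$$
   \mathcal D^{-j}=\Omega^{n-2-j}_W(\log D)(-\lceil P\rceil-2j\mu^*F),\qquad 0\le j\le n-2.
$$
The pull-back of forms gives a morphism of complexes $\mu^{-1}\mathcal C^\bullet\to\mathcal D^\bullet$.
It identifies $\mathcal C^\bullet$ with $\mathcal D^\bullet$ over $U$. Thus the map in \eqref{eqRes} factors as
$$
   \HH^1(Y,\mathcal C^\bullet)\to\HH^1(W,\mathcal D^\bullet)\to
   \HH^1(\mu^{-1}(U),\mathcal D^\bullet)=\HH^1(U,\mathcal C^\bullet).
$$
The divisor $F$ is nef, so $P+2j\mu^*F$ is ample for $j\ge0$. Since $(n-2-j)+(j+1)<n$, Theorem~\ref{th.AN} gives
$H^{j+1}(W,\mathcal D^{-j})=0$ for all $j$. By the hypercohomology spectral sequence,
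$\HH^1(W,\mathcal D^\bullet)=0$. This proves \eqref{eqRes}.
\end{proof}

The second lemma is a version of Buium's descent theorem \cite{refBu} which keeps track of the function $f$.

\begin{lemma}\label{lem.desc}
Let $v_0,\dots,v_r\in\C(Y)$ be not all zero, and let $Z\subset\PP^r\times\PP^1$ be the closure of the image of the map
$((v_0:\dots:v_r),f)$. Suppose that every derivation $\partial$ of $\C$ vanishing on $k$ extends to a derivation $\xi$
of $\C(Y)$ such that
\begin{equation}\label{eqLin}
    \xi f=0,\qquad \xi v_i=\lambda v_i+\sum_jc_{ij}v_j\qquad(\lambda\in\C(Y),\;\;c_{ij}\in\C).
\end{equation}
Then, after a linear change of coordinates in $\PP^r$, the subvariety $Z$ is given by equations with coefficients in $k$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of forms $\Phi(z_0,\dots,z_r;t_0,t_1)$ of bidegree $(d,d)$, and let $I\subset\mathcal P$ consist
of those vanishing on $Z$. Take $d$ so large that $I$ defines $Z$. Then $I$ is a point of a Grassmannian $\Gr$
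on which $\Gamma=\GL_{r+1}$ acts, and both $\Gr$ and the action are defined over $k$.
We must show that the orbit $\Gamma I$ contains a $k$-point.

Let $S\subset\Gr$ be the smallest closed subset which contains $I$ and is defined over $k$. It is irreducible, and $I$ lies over its
generic point. So $I$ is a smooth point of $S$, the field $k(S)$ is embedded in $\C$, and the tangent space $T_IS$ is the space of
$k$-derivations $k(S)\to\C$. Each of them extends to a derivation $\partial$ of $\C$.
In $T_I\Gr=\operatorname{Hom}(I,\mathcal P/I)$, the corresponding vector is the map $\Phi\mapsto\Phi^\partial$.

Let $\Phi\in I$. Apply $\xi$ to the identity $\Phi(v_0,\dots,v_r;1,f)=0$ and use \eqref{eqLin}.
The term with $\lambda$ vanishes by Euler's formula, and we get
$$
    \Phi^\partial+\sum_{i,j}c_{ij}z_j\frac{\partial\Phi}{\partial z_i}\in I.
$$
This means that $T_IS\subset T_I(\Gamma I)$.

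The rank of the differential of the action map $\Gamma\times S_{\rm reg}\to\Gr$ at $(\gamma,s)$ does not depend on $\gamma$.
It is maximal for $s$ in a nonempty open subset of $S$ defined over $k$, in particular for $s=I$.
At $(1,I)$ it equals $\dim\Gamma I$. Hence $\dim\overline{\Gamma S}=\dim\Gamma I$, and the orbit $\Gamma I$ is open in
the irreducible variety $\overline{\Gamma S}$. This variety is defined over $k$, so its $k$-points are Zariski dense.
\end{proof}


\section{The main theorem}

\begin{theorem}\label{th.main}
Let $f$ be a pencil in $|L|$ on $X$ which satisfies {\rm(A1)} and {\rm(A2)}.
Suppose that all its critical points are defined over $k$
(for example, they are nondegenerate and the critical values lie in $\PP^1(k)$).

\smallskip
{\rm(I)}. If $K_X+2L$ is ample, then $(X,f)$ is defined over $k$.

\smallskip
{\rm(II)}. If $K_X+2L$ is big, then there are a pair $(Z,g)$ defined over $k$ and a birational map
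$\varphi:X\dashrightarrow Z$ such that $f=g\circ\varphi$.

\smallskip
{\rm(III)}. If $X\subset\PP^r$ is a complete intersection and $\OO_X(L)=\OO_X(d)$, $d\ge1$, then $(X,f)$ is defined over $k$.
\end{theorem}

\begin{proof}
Let $\partial$ be any derivation of $\C$ vanishing on $k$.

\smallskip
(I) and (II). By \eqref{eqAX}, the divisor $A$ is big. Let $\xi$ be a lift of $\partial$ over $U$ (Lemma~\ref{lem.main}).
Since $\xi(\C)\subset\C$, the Lie derivative of rational differential forms is well defined by
$\LL_\xi(a\,db)=\xi a\,db+a\,d(\xi b)$ and the Leibniz rule. Write $\LL_\xi\omega=\rho\,\omega$ with $\rho\in\C(Y)$.
For $m\ge1$ and $v\in\C(Y)$, put
$$
     \nabla v=\xi v+m\rho\,v.
$$
Let us check that $\nabla$ preserves the stalk $\OO_Y(mA)_y\subset\C(Y)$ at each $y\in U$.
Let $x_1,\dots,x_n\in\OO_{Y,y}$ be local coordinates and let $u$ be a local equation of $E$ (a unit if $y\notin E$).
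Let $\tau=1/f$ if $y\in F$, and $\tau=1$ otherwise. By \eqref{eqA}, the function $e$ defined by
$$
     e\,\omega=\frac{dx_1\wedge\dots\wedge dx_n}{u\,\tau^2}
$$
generates $\OO_Y(A)_y$. Applying $\LL_\xi$ and using $\xi\tau=0$, we obtain
$$
     \frac{\xi e}{e}+\rho=\sum_i\frac{\partial(\xi x_i)}{\partial x_i}-\frac{\xi u}{u}\in\OO_{Y,y}.
$$
Hence $\nabla(ae^m)=\big(\xi a+ma(\xi e/e+\rho)\big)e^m$ belongs to $\OO_Y(mA)_y$ for each $a\in\OO_{Y,y}$, as required.

Thus $\nabla$ preserves $H^0(U,mA)$, which is $H^0(Y,mA)$ by Lemma~\ref{lem.U}(ii).
Therefore any basis $v_0,\dots,v_r$ of this space satisfies \eqref{eqLin} with $\lambda=-m\rho$.
By Lemma~\ref{lem.desc}, the basis can be chosen so that $Z\subset\PP^r\times\PP^1$ is defined over $k$.

By \eqref{eqAX}, the map $(v_0:\dots:v_r)$ is the map of $X$ given by $|m(K_X+2L)|$.
In Case (II), choose $m$ such that this map is birational onto its image, and let $g$ be the projection $Z\to\PP^1$.
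In Case (I), choose $m$ such that it is an embedding. Then $X$ is the projection of $Z$ to $\PP^r$, and $Z$ is the closure of
the graph of $f$. So $(X,f)$ is defined over $k$.

\smallskip
(III). Let $R=\C[z_0,\dots,z_r]/(h_1,\dots,h_c)$, $c=r-n$, be the homogeneous coordinate ring of $X$. It is a Cohen--Macaulay
domain of dimension $n+1$. The sections $s_0,s_1$ are restrictions of forms $h_{c+1},h_{c+2}$ of degree $d$. Put
$$
   J=\Big(\frac{\partial h_j}{\partial z_i}\Big):R^{r+1}\to R^{c+2},\qquad
   Q=\operatorname{coker}J,\qquad b=(h_1^\partial,\dots,h_{c+2}^\partial)\in R^{c+2}.
$$
We claim that $b\in\operatorname{im}J$.

By (A1) and Euler's formula, $J$ is surjective at all points of the cone over $X$ other than the vertex and the points over
the critical points of $f$. By (A2), its maximal minors thus vanish in codimension at least $n=(r+1)-(c+2)+1$.
Hence the Buchsbaum--Rim complex of $J$ is a free resolution of $Q$ of length $n$ (see \cite[Theorem A2.10]{refE}).
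By the Auslander--Buchsbaum formula, $Q$ has no nonzero elements supported at the vertex.
So it is enough to prove the claim in the local ring of a point $\hat y\ne0$ of the cone which lies over a critical point $y$.

We may assume that $z_0\ne0$ and $s_0\ne0$ at $\hat y$ (the roles of $s_0$ and $s_1$ are symmetric).
Then the local ring of $\hat y$ is a localization of $\OO_{X,y}[z_0^{\pm1}]$, and $s_0=\sigma z_0^d$ for a unit $\sigma\in\OO_{X,y}$.
Take a lift $\xi$ of $\partial$ near $y$ (Lemma~\ref{lem.main}(i)) and extend it to the local ring of $\hat y$ by
$\xi z_0=-\frac1d\,z_0\,\xi\sigma/\sigma$. Then $\xi s_0=0$ and $\xi s_1=\xi(fs_0)=0$.
So $\xi$ kills the images of all of $h_1,\dots,h_{c+2}$, which means that $b+J(\xi z_0,\dots,\xi z_r)=0$. The claim follows.

Thus $b+J(a_0,\dots,a_r)=0$ for some $a_i\in R$. Passing to homogeneous components, we may assume that
$a_i=\sum_jc_{ij}z_j$ with $c_{ij}\in\C$. Then $z_i\mapsto a_i$ defines a derivation of $R$ which extends $\partial$ and kills
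$s_0$ and $s_1$. The induced derivation of $\C(X)$ satisfies \eqref{eqLin} for $v_i=z_i/z_0$, where $z_0$ is any coordinate which is
nonzero in $R$. We conclude by Lemma~\ref{lem.desc}, as in Case (I).
\end{proof}

\begin{theorem}\label{th.belyi}
Let $X$ be a smooth projective variety of dimension $n\ge2$.

\smallskip
{\rm(I)}. $X$ is defined over $\Qb$ if and only if it has a Lefschetz function $\beta\circ f$ with at most three critical values
such that $f$ is a pencil in $|L|$ with $K_X+2L$ ample.

\smallskip
{\rm(II)}. The condition that $K_X+2L$ be ample can be omitted in each of the following cases:
\begin{itemize}
\item[\rm(a)] $K_X$ is nef;
\item[\rm(b)] $X$ is a surface other than a $\PP^1$-bundle over a curve of positive genus;
\item[\rm(c)] $X$ is a complete intersection in a projective space.
\end{itemize}

\smallskip
{\rm(III)}. Suppose that $X$ is not uniruled. Then $X$ is birational to a variety defined over $\Qb$ if and only if some smooth
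projective model of $X$ has a Lefschetz function with at most three critical values.
\end{theorem}

\begin{proof}
Let $X$ be defined over $\Qb$. Choose a very ample divisor $L$ over $\Qb$ with $K_X+2L$ ample, and a Lefschetz pencil $f$ in $|L|$
over $\Qb$ (see \cite{refKa}). By Theorem~\ref{th.B}, some Belyi function $\beta$ maps the critical values of $f$
into $\{0,1,\infty\}$. Together with resolution of singularities over $\Qb$, this proves all the ``only if'' statements.

Conversely, let $\beta\circ f$ have at most three critical values. We may assume that they lie in $\{0,1,\infty\}$.
Write $\beta=\beta_0\circ\gamma$ as in Theorem~\ref{th.B}. Then $\gamma\circ f$ is a Lefschetz pencil in $|L|$ whose
critical values lie in $\beta_0^{-1}(\{0,1,\infty\})\subset\PP^1(\Qb)$. We apply Theorem~\ref{th.main} to it with $k=\Qb$.

Part (I) follows from Theorem~\ref{th.main}(I), and so does Case (a) of Part (II), where $K_X+2L$ is automatically ample.
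In Case (b), we may exclude $\PP^2$ and the Hirzebruch surfaces, which are defined over $\Q$. On any other surface in (b),
all $K_X$-negative extremal rays are spanned by $(-1)$-curves. The divisor $K_X+2L$ is positive on these curves, so it is ample
by the cone theorem and Kleiman's criterion.
For $n=2$, Case (c) is contained in Case (b), since $H^1(X,\OO_X)=0$. For $n\ge3$, the group $\operatorname{Pic}X$ is generated
by $\OO_X(1)$, and Theorem~\ref{th.main}(III) applies.

Finally, the canonical class of a smooth non-uniruled projective variety is pseudoeffective \cite{refBDPP}.
Its sum with $2L$ is then big, and Part (III) follows from Theorem~\ref{th.main}(II).
\end{proof}

\begin{remark}
The varieties considered in \cite{refJ} have ample canonical class, so the main theorem of \cite{refJ} is a case of
Theorem~\ref{th.belyi}(II)(a). By the cone theorem, $K_X+2L$ is also ample for every $X$ if $L$ is the $d$-th multiple of an
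ample divisor with $2d>n+1$.
\end{remark}

\begin{remark}
In Theorem~\ref{th.main}(I) and (II), no positivity of $L$ is assumed. For $B=\varnothing$ they are statements about morphisms
$f:X\to\PP^1$ with isolated critical points, and $K_X+2L$ is then the relative canonical class.
Condition (A2) is essential: the composition $C\times T\to C\to\PP^1$, where $C$ and $T$ are curves, carries no information on $T$.
\end{remark}


\section{Two examples}\label{sect.ex}

\begin{example}\label{ex1}
{\it For each $n\ge3$ there is an $n$-fold of general type which is not defined over $\Qb$ but has a Lefschetz pencil with algebraic
critical values}, and hence a Lefschetz function with at most three critical values.

Let $X_0$ be a smooth projective $n$-fold over $\Qb$ with $K_{X_0}$ ample. Let $H$ be a very ample divisor and $f$ a Lefschetz pencil
in $|2H|$, both over $\Qb$. The base locus of $f$ has dimension $n-2\ge1$, so it contains a point $p\notin X_0(\Qb)$.
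Let $\sigma:X\to X_0$ be the blowup of $p$, with exceptional divisor $G$. The divisor $L=2\sigma^*H-G$ is very ample, and $f$ is a pencil in $|L|$.
In suitable local coordinates at $p$ we have $s_0=x_1$ and $s_1=x_2$. In the standard charts of the blowup one sees at once that
(A1) holds on $X$ and that there are no critical points on $G$. So $f$ is a Lefschetz pencil on $X$ with the same critical values as on $X_0$.

Suppose that $X$ is defined over $\Qb$. The map $\sigma$ is a pluricanonical map, so $(X_0,p)$ is isomorphic to a pair
$(X_1,p_1)$ given over $\Qb$. The scheme of isomorphisms $X_1\to X_0$ is finite over $\Qb$ because the canonical classes are ample.
Hence all these isomorphisms are defined over $\Qb$, and $p\in X_0(\Qb)$, a contradiction.

For $n=3$, the divisor $K_X+2L=\sigma^*(K_{X_0}+4H)$ is nef and big. Thus ``ample'' cannot be replaced by ``nef and big'' in
Theorem~\ref{th.main}(I) or in Theorem~\ref{th.belyi}(I).
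\end{example}

\begin{example}\label{ex2}
{\it There is a Lefschetz pencil with algebraic critical values on a threefold $X$ such that $K_X+2L$ is nef of Iitaka dimension $2$ and
$X$ is not birational to any variety defined over $\Qb$.}

Let $S=\{\Phi=0\}\subset\PP^3$ be a smooth quintic, $X=S\times\PP^1$, and $\OO_X(L)=\OO(1,1)$. Then $K_X+2L$ is the pull-back of $\OO_S(3)$.
In suitable coordinates $(z_0:\dots:z_3)$ and $(u:w)$, a general pencil in $|L|$ is given by
\begin{equation}\label{eqPen}
     s_0=z_0u+z_1w,\qquad s_1=z_2u+z_3w.
\end{equation}
So there is a smooth quintic $\Phi_0$ over $\Qb$ for which \eqref{eqPen} is a Lefschetz pencil.
The member $\{s_1=ts_0\}$ is singular if and only if the line $\{z_2=tz_0,\;z_3=tz_1\}$ is tangent to $S$.
These lines lie on the quadric $q=z_0z_3-z_1z_2=0$. Therefore, for all cubic forms $\Psi$ in a nonempty Zariski open set, the quintic
$\Phi=\Phi_0+q\Psi$ is smooth and gives a Lefschetz pencil with the same algebraic critical values.

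Such forms $\Phi$ make up a family of dimension $20$. A smooth quintic is canonically embedded, so the equations of those defined over $\Qb$
lie in countably many $\GL_4$-orbits, each of dimension at most $16$. Hence $S$ is not defined over $\Qb$ for a very general $\Psi$.
On any smooth projective model of $X$, the holomorphic $2$-forms are pull-backs from $S$, and their ratios define the map onto $S\subset\PP^3$.
So no such model is defined over $\Qb$.

Thus bigness cannot be omitted in Theorem~\ref{th.main}(II), and Theorem~\ref{th.belyi}(III) does not extend to uniruled varieties.
\end{example}


\section{The finiteness property}\label{sect.fin}

For pencils of complete intersections of a fixed general type, a statement of the following kind is proven in \cite[\S2.3]{refJ}.

\begin{theorem}\label{th.fin}
Let $n\ge2$ and let $\Sigma\subset\PP^1$ be a finite set. Up to isomorphism, there are finitely many pairs $(X,f)$ such that
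$\dim X=n$ and $f$ is a Lefschetz pencil in $|L|$ with $K_X+2L$ ample and with all critical values in $\Sigma$.
\end{theorem}

\begin{proof}
Embed $X$ in $\PP^r$ by $|L|$. Since $K_X+2L$ is ample, $X\ne\PP^r$. Let $X^\vee$ be the dual variety.
By the biduality theorem (see \cite[Ch.~1]{refGKZ}), a general hyperplane in $X^\vee$ is tangent to $X$ along a linear space of dimension
$r-1-\dim X^\vee$, and these spaces sweep out a dense subset of $X$. If they had positive dimension, $X$ would be covered by lines.
A line $\ell$ through a very general point is free, so we would have $K_X\cdot\ell\le-2$ and $(K_X+2L)\cdot\ell\le0$.
Hence $X^\vee$ is a hypersurface. Let $\delta$ be its degree.

The critical points of a Lefschetz pencil form the reduced degeneracy locus of two sections of the bundle of $1$-jets of $L$.
Their number is the $n$-th Chern number of this bundle, so it is the same as for a general pencil, namely $\delta$.
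The critical values are distinct, so $\delta\le|\Sigma|$.

By biduality again, $X$ is the image of $X^\vee$ under the Gauss map. This map is given by forms of degree $\delta-1$, and the closures of its
general fibers are linear spaces of dimension $r-1-n$. So the section of $X^\vee$ by a general $\PP^{n+1}$, which has dimension $n$ and degree
$\delta$, dominates $X$. By B\'ezout's theorem,
$$
     \deg X\le\delta(\delta-1)^n,\qquad\text{and also}\qquad r\le n+\deg X-1.
$$
Thus only finitely many $r$ and finitely many Hilbert polynomials occur. Fix them.
The triples $(X\subset\PP^r,s_0,s_1)$ in question form a constructible subset $\mathcal S$ of the product of a Hilbert scheme and an affine space.
The group $\GL_{r+1}(\C)$ acts on $\mathcal S$, and the triples in one orbit give isomorphic pairs $(X,f)$.

Let $k$ be a countable algebraically closed field with $\Sigma\subset\PP^1(k)$. By Theorem~\ref{th.main}(I), each pair $(X,f)$ is defined over $k$.
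Then so is the polar divisor of $f$, which belongs to $|L|$, and so is the space $H^0(X,L)$ with its two sections.
Hence each orbit in $\mathcal S$ contains a $k$-point, and there are at most countably many orbits.
A complex constructible set which is a countable union of constructible subsets is the union of finitely many of them.
\end{proof}

Combining this with the last statement of Theorem~\ref{th.B}, we obtain the analogue of the finiteness of the set of curves of bounded Belyi degree.

\begin{corollary}
For given $n$ and $d$, only finitely many smooth projective $n$-folds have a Lefschetz function $\beta\circ f$ with at most three critical values,
$\deg\beta\le d$, and $K_X+2L$ ample. In particular, only finitely many smooth projective $n$-folds with nef canonical class have a Lefschetz
function with at most three critical values and $\deg\beta\le d$. \qed
\end{corollary}


\end{document}
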